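# The semiclassical limit of the Pauli-Poisswell/Darwin equation with several phases and at optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the semiclassical limit of the self-consistent Pauli-Poisswell and Pauli-Darwin equations for pure states that are sums of WKB states with different phases. We require that two amplitudes become orthogonal in $\mathbb C^2$, at a Hölder rate, where their velocities coincide. This is automatic if each spinor component carries its own arbitrary phase, a case excluded in the work of Mauser, Möller and Yang. The limit is a multi-fluid Euler-Poisswell/Darwin equation, and convergence holds on its whole interval of existence. The regularity assumption is lowered from $s>7/2$ to $s>5/2$, which is optimal for the limit equation. For one phase we obtain convergence without loss of derivatives.

**Key words:** Pauli equation; Euler-Darwin equation; Euler-Poisswell equation; multiphase WKB approximation; semiclassical limit.
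**MSC:** 81Q20; 35Q40; 35Q35.

## 1. Introduction

We consider a 2-spinor $\psi^\varepsilon(t,x)\in\mathbb C^2$, $x\in\mathbb R^3$, which solves

$$i\varepsilon\partial_t\psi^\varepsilon=-\tfrac12(\varepsilon\nabla-iA^\varepsilon)^2\psi^\varepsilon+V^\varepsilon\psi^\varepsilon-\tfrac\varepsilon2(\sigma\cdot B^\varepsilon)\psi^\varepsilon,\tag{1.1}$$

$$-\Delta V^\varepsilon=\rho^\varepsilon:=|\psi^\varepsilon|^2,\qquad-\Delta A^\varepsilon=\mathbb PJ^\varepsilon,\qquad B^\varepsilon=\nabla\times A^\varepsilon,\tag{1.2}$$

$$J^\varepsilon=\operatorname{Im}\langle\psi^\varepsilon,(\varepsilon\nabla-iA^\varepsilon)\psi^\varepsilon\rangle+\tfrac\varepsilon2\nabla\times\langle\psi^\varepsilon,\sigma\psi^\varepsilon\rangle.\tag{1.3}$$

Here $\sigma$ is the vector of Pauli matrices, $\langle\cdot,\cdot\rangle$ is antilinear in the first variable, and the potentials lie in $\dot H^1$. The choice $\mathbb P=\mathrm{Id}$ gives the **Pauli-Poisswell equation**, and the Leray projection gives the **Pauli-Darwin equation**. We treat both at once. Local wellposedness in $H^m$, $m>3/2$, is due to Germain, Mauser and Möller [GMM].

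Three methods have been used for limits $\varepsilon\to0$ of this kind.

a) *Wigner transforms* apply to mixed states. See [LP] for the Schrödinger-Poisson equation and [Mö] for the Pauli-Poisson equation.

b) *Modulated energies* compare the solution with a single fluid. Recent results with self-consistent magnetic fields are [Sa2, BP].

c) *WKB methods* describe the wave function itself; see [G, Z, AC]. Mauser, Möller and Yang [MMY] applied them to (1.1)-(1.3), for data $a\,e^{iS/\varepsilon}$ with $a,\nabla S\in H^s$ and $s>7/2$. They obtain convergence of $(a,\nabla S)$ in $H^{s-3}\times H^{s-2}$, and they reach the lifespan of the limit if $s\ge6$. Both spinor components must have the same phase. Their Remark 1 sets aside individual phases because of the cross terms $e^{i(S_1-S_2)/\varepsilon}$.

Several phases have been treated in weakly nonlinear regimes [CDS, GMS, Mo], where the phases do not feel the nonlinearity, and for the Klein-Gordon-Maxwell equation [Sa1]. The observation that a nonlocal potential averages cross terms is from [GMS]. In the strongly nonlinear regime, [C] treats the cubic Schrödinger equation with disjoint supports. The paper [BEH] treats mixed states for the Schrödinger-Poisson equation, where no cross terms occur.

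This paper deals with case c), for coherent, overlapping waves in the strongly nonlinear regime. The difficulty is that the cross terms are of order one in the sources, which destroys uniform high Sobolev bounds on the potentials. Moreover, $\nabla S_1-\nabla S_2$ may vanish on a very degenerate set, so that stationary phase is not available.

We use a cancellation due to the spin. Two streams with the same velocity at a point have followed the same trajectory, so their spinors have undergone the same rotation. Orthogonality at such points is therefore preserved. We propagate a quantitative form of this property, together with a norm that prevents the small waves created by interference from concentrating.

## 2. Statement of the main result

### 2.1 WKB ansatz and formal limit

The initial datum is

$$\psi^{\varepsilon,0}=\sum_{j=1}^Na_j^{\varepsilon,0}e^{iS_j^{\varepsilon,0}/\varepsilon},\qquad u_j^{\varepsilon,0}:=\nabla S_j^{\varepsilon,0},\tag{2.1}$$

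with $\mathbb C^2$-valued amplitudes and real phases. Let $\Lambda$ be the power of $2$ in $[\varepsilon^{-1/2},2\varepsilon^{-1/2})$. With the frequency cutoff of Section 3, write $f_\flat=P_{\le\Lambda}f$ and $f_\sharp=f-f_\flat$.

We seek $\psi^\varepsilon=\sum_ja_j^\varepsilon e^{iS_j^\varepsilon/\varepsilon}$, and we let only the low frequencies of the potentials act on the phases. Omitting the superscript $\varepsilon$, the **WKB system** is

$$\partial_tS_j+\tfrac12|v_j|^2+V_\flat=0,\qquad u_j=\nabla S_j,\qquad v_j=u_j-A_\flat,\tag{2.2}$$

$$\partial_ta_j+U_j\cdot\nabla a_j+\tfrac12a_j\operatorname{div}U_j=\tfrac{i\varepsilon}2\Delta a_j+\tfrac i2(\sigma\cdot B)a_j-iW_ja_j,\tag{2.3}$$

where $(V,A)$ are the potentials of $\psi^\varepsilon$ and

$$U_j=u_j-A,\qquad W_j=\varepsilon^{-1}\big(V_\sharp-v_j\cdot A_\sharp+\tfrac12|A_\sharp|^2\big).$$

Its data are

$$S_j(0)=(S_j^{\varepsilon,0})_\flat,\qquad a_j(0)=a_j^{\varepsilon,0}e^{i\vartheta_j},\qquad\vartheta_j=\varepsilon^{-1}(S_j^{\varepsilon,0})_\sharp.\tag{2.4}$$

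Substitution shows that each $a_je^{iS_j/\varepsilon}$ then solves the linear equation (1.1) with potentials $(V,A)$. The formal limit is the **multi-fluid Euler-Poisswell/Darwin equation**

$$\partial_ta_j+v_j\cdot\nabla a_j+\tfrac12a_j\operatorname{div}v_j=\tfrac i2(\sigma\cdot B)a_j,\qquad v_j=u_j-A,\tag{2.5}$$

$$\partial_tu_j+v_j\cdot\nabla u_j=(\nabla A)v_j-\nabla V,\tag{2.6}$$

$$-\Delta V=\rho:=\sum_j|a_j|^2,\qquad-\Delta A=\mathbb PJ,\qquad J:=\sum_j|a_j|^2v_j.\tag{2.7}$$

Here $((\nabla A)v)_i=\sum_k(\partial_iA_k)v_k$. The gradient of (2.2) is (2.6) with potentials $(V_\flat,A_\flat)$.

### 2.2 Main results

Let $X^s=\big(H^{s-1}(\mathbb R^3,\mathbb C^2)\times H^s(\mathbb R^3,\mathbb R^3)\big)^N$.

**Theorem 1 (Local wellposedness and blow up alternative).** *Let $s>5/2$ and $(a^0,u^0)\in X^s$, where each $u_j^0$ is a gradient.*

*(i) The system (2.5)-(2.7) has a unique maximal solution $(a,u)\in C([0,T^0),X^s)$. The time $T^0$ is bounded below in terms of $\|(a^0,u^0)\|_{X^s}$.*

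*(ii) If $T^0<\infty$, then $\int_0^{T^0}\max_j\|\nabla v_j\|_\infty\,dt=\infty$.*

*(iii) The lower bound in (i) fails for $s\le5/2$. Namely, let $N=1$, let $(a^0,u^0)\in\bigcap_mX^m$, and let $a^0$ vanish near some point. There are $\varphi_n\in C_c^\infty$ with $\|\nabla\varphi_n\|_{H^{5/2}}\to0$ such that the lifespans for the data $(a^0,u^0+\nabla\varphi_n)$ tend to $0$.*

**Theorem 2 (Semiclassical limit).** *Let $s>5/2$, $0<\alpha<1/2$ and $\alpha\le s-5/2$. Assume that*

$$\|(a^{\varepsilon,0},u^{\varepsilon,0})\|_{X^s}\le Q,\qquad d_\varepsilon:=\|(a^{\varepsilon,0}-a^0,u^{\varepsilon,0}-u^0)\|_{X^1}\to0,$$

*and that, pointwise in $x$,*

$$|\langle a_j^{\varepsilon,0},a_k^{\varepsilon,0}\rangle|\le Q\,|u_j^{\varepsilon,0}-u_k^{\varepsilon,0}|^\alpha\qquad(j\ne k).\tag{O}$$

*Let $(a,u)$ be the solution of Theorem 1, and let $T<T^0$ be arbitrary.*

*(i) For small $\varepsilon$, the solution $\psi^\varepsilon$ with datum (2.1) exists in $C([0,T],H^{s-1})$. It equals $\sum_ja_j^\varepsilon e^{iS_j^\varepsilon/\varepsilon}$, where $(a^\varepsilon,S^\varepsilon)$ solves (2.2)-(2.4), and*

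$$\sup_{[0,T]}\|(a^\varepsilon-a,u^\varepsilon-u)\|_{X^1}\le C(d_\varepsilon+\varepsilon^{\alpha/12}).$$

*Moreover, $a_j^\varepsilon\to a_j$ in $L^p$ for $2\le p<6$, and $u_j^\varepsilon\to u_j$ in $W^{1,\infty}$, uniformly on $[0,T]$.*

*(ii) For $t\in[0,T]$, the Wigner transform of $\psi^\varepsilon$ converges weakly-$*$ in $\mathcal A'$ (see Appendix A) to $\sum_j|a_j|^2\delta(\xi-u_j)$. In the variable $p=\xi-A$ this measure solves the Vlasov-Poisswell/Darwin equation.*

*(iii) The macroscopic quantities satisfy*

$$\sup_{[0,T]}\Big(\|(\rho^\varepsilon-\rho,J^\varepsilon-J)\|_{\dot H^{-1}}+\|\nabla(V^\varepsilon-V,A^\varepsilon-A)\|_{L^2}\Big)\le C(d_\varepsilon+\varepsilon^{\alpha/12}).$$

**Theorem 3 (One phase).** *Let $N=1$, $s>5/2$, $(a^{\varepsilon,0},u^{\varepsilon,0})\to(a^0,u^0)$ in $X^s$, and $T<T^0$. The following limits are uniform on $[0,T]$.*

*(i) $(a^\varepsilon,u^\varepsilon)\to(a,u)$ in $X^s$, $\rho^\varepsilon\to\rho$ in $H^{s-1}$, and $J^\varepsilon\to J$ in $H^{s-2}$.*

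*(ii) If also $\varepsilon\|a^{\varepsilon,0}\|_{H^s}\to0$, then $J^\varepsilon\to J$ in $H^{s-1}$. Furthermore, consider the WKB system of [MMY], that is, (2.2)-(2.3) with $(V,A)$ in place of $(V_\flat,A_\flat)$, with $W=0$, and with data $(a^{\varepsilon,0},S^{\varepsilon,0})$. For small $\varepsilon$ it has a solution on $[0,T]$, and its amplitude and velocity converge to $(a,u)$ in $X^s$.*

**Remark 1.** Condition (O) is void for $N=1$. For

$$\psi^{\varepsilon,0}=\big(\beta_1e^{iS_1/\varepsilon},\ \beta_2e^{iS_2/\varepsilon}\big)^T,\qquad\beta_j\in H^{s-1},\quad\nabla S_j\in H^s,$$

its left side is zero. Theorem 2 thus settles the case of individual phases, **with no relation assumed between $S_1$ and $S_2$**.

For any $N$ and fixed data with compactly supported amplitudes, (O) also holds if $u_j^0\ne u_k^0$ on $\operatorname{supp}a_j^0\cap\operatorname{supp}a_k^0$. The streams may run through each other as long as each stays regular.

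**Remark 2.** The hypotheses of [MMY] at a level $s$ imply those of Theorem 3(ii) at every level $s'\in(5/2,s)$. By Theorem 1(ii), $T^0$ does not depend on the level. So Theorem 3 contains the convergence and lifespan statements of [MMY].

**Remark 3.** Some condition like (O) is needed. For $S_1=S_2$ and $a_1=a_2\ne0$, statement (iii) of Theorem 2 is false at $t=0$. We do not treat non-orthogonal amplitudes whose velocities coincide on a nonempty null set. We do not claim that the exponent $\alpha/12$ is optimal.

**Remark 4.** Several tools are borrowed. The complex amplitude is Grenier's [G]. Truncating coefficients at the square root of the frequency goes back to [Sm]. Norms on balls whose size depends on the frequency are used in [MMT]. Strichartz estimates on short intervals are used in [BC, KTz], and slowly growing Fourier weights in [KTz].

### 2.3 Organization of the article

Section 3 introduces the norms. Section 4 estimates the potentials, and Section 5 proves the a priori estimate. Sections 6 and 7 prove Theorem 1 and construct the WKB solution. Section 8 and Appendix A prove Theorems 2 and 3.

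## 3. Notations and useful identities

### 3.1 Fourier multipliers and Sobolev spaces

The letters $\lambda,\mu$ denote numbers in $\{1,2,4,\dots\}$. The symbol of $P_{\le\lambda}$ is a fixed smooth radial function of $\xi/\lambda$, equal to $1$ for $|\xi|\le\lambda$ and to $0$ for $|\xi|\ge2\lambda$. Cutoffs with index below $1$ are zero. Set

$$P_\lambda=P_{\le\lambda}-P_{\le\lambda/2},\quad P_{>\lambda}=1-P_{\le\lambda},\quad\tilde P_\lambda=\sum_{\lambda/4\le\mu\le4\lambda}P_\mu,\quad K_\lambda(x)=\lambda^3(1+\lambda|x|)^{-10}.$$

The Fourier supports give

$$\begin{aligned}P_\lambda(gf)&=P_\lambda(g\,P_{>\lambda/8}f)+P_\lambda(\tilde P_\lambda g\;P_{\le\lambda/8}f),\\ [U\cdot\nabla,P_\lambda]f&=[U\cdot\nabla,P_\lambda]P_{>\lambda/8}f-P_\lambda(\tilde P_\lambda U\cdot\nabla P_{\le\lambda/8}f).\end{aligned}\tag{3.1}$$

For $P=P_\lambda$ or $P_{\le\lambda}$, writing out the kernel, with or without an integration by parts, gives

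$$|[U\cdot\nabla,P]f|\lesssim\|\nabla U\|_\infty\min\{K_\lambda*|f|,\ \lambda^{-1}K_\lambda*|\nabla f|\}.\tag{3.2}$$

A *weight* is a sequence with $w_1=1$ and $w_\lambda\le w_{2\lambda}\le2w_\lambda$. Put $\|f\|_{H^m_w}^2=\sum\lambda^{2m}w_\lambda^2\|P_\lambda f\|_2^2$. For $m>0$, (3.1) gives, uniformly in $w$,

$$\begin{aligned}\|gf\|_{H^m_w}&\lesssim\|g\|_\infty\|f\|_{H^m_w}+\|f\|_\infty\|\nabla g\|_{H^{m-1}_w},\\ \|g\nabla f\|_{H^m_w}&\lesssim\|g\|_\infty\|f\|_{H^{m+1}_w}+\|f\|_\infty\|g\|_{H^{m+1}_w}.\end{aligned}\tag{3.3}$$

Suppose $\partial_tf+U\cdot\nabla f=i\nu\Delta f+F$, with $U$ and $\nu$ real. The $L^2$ estimate for each $P_\lambda f$, together with (3.1)-(3.2), gives

$$\begin{aligned}\|f(t)\|_{H^m_w}\lesssim\|f(0)\|_{H^m_w}+\int_0^t\Big(&\|\nabla U\|_\infty\|f\|_{H^m_w}+\|F\|_{H^m_w}\\&+\min\{\|f\|_\infty\|\nabla U\|_{H^m_w},\|\nabla f\|_\infty\|\nabla U\|_{H^{m-1}_w}\}\Big).\end{aligned}\tag{3.4}$$

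The supremum in time may be taken inside the dyadic sum on the left, which yields continuity in time. As usual, Friedrichs regularization turns (3.4) into an existence result for the linear problem. For $\nu=0$ the same estimate holds in the Hölder spaces $C^m$, $m>1$ not an integer. See [BCD, Chapter 3].

### 3.2 Norms adapted to the dispersion

For $0<R\le1$ define

$$\|f\|_{p,R}=\|f\|_p+\sup_xR^{-3/p}\|f\|_{L^p(B(x,R))}.$$

These norms are translation invariant and satisfy Hölder's inequality. Moreover, for $p\le q$ and $\lambda R\gtrsim1$,

$$\|f\|_{p,R}\lesssim\max(1,R'/R)^{3/p}\|f\|_{p,R'},\qquad\|K_\lambda*f\|_{q,R}\lesssim(\lambda R)^{3/p-3/q}\|f\|_{p,R}.\tag{3.5}$$

The first bound follows by covering. The second is clear for $q=p$, follows for $q=\infty$ by summing over cubes of side $1/\lambda$, and follows in general by Hölder's inequality.

We use three frequency ranges:

| range | $R_\lambda$ | $\kappa_\lambda$ | $\gamma_\lambda$ |
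|---|---|---|---|
| $\lambda\le\varepsilon^{-1/2}$ | $1/\lambda$ | $1$ | $\lambda^{-\alpha}$ |
| $\varepsilon^{-1/2}\le\lambda\le1/\varepsilon$ | $\varepsilon\lambda$ | $1$ | $(\varepsilon\lambda)^\alpha$ |
| $\lambda\ge1/\varepsilon$ | $1$ | $\varepsilon\lambda$ | $(\varepsilon\lambda)^{-1/2-\alpha}$ |

In the middle range, $R_\lambda$ is the distance that frequency $\lambda$ travels relative to the stream in unit time. Set

$$y_\lambda=\frac{\gamma_\lambda}{\lambda R_\lambda},\qquad\|f\|_Y=\sup_\lambda y_\lambda^{-1}\|P_\lambda f\|_{2,R_\lambda}.$$

We have $y_\Lambda\sim\varepsilon^{\alpha/2}$ and $\sum_{\lambda\ge\Lambda}(\kappa_\lambda^{1/2}\gamma_\lambda)^c\lesssim_c1$ for $c>0$. Since $\alpha<1/2$, both $\kappa_\lambda y_\lambda$ and $\kappa_\lambda R_\lambda^{3/2}y_\lambda$ decrease geometrically. Hence (3.5) gives, uniformly in $\varepsilon$,

$$\|P_\lambda f\|_{p,R_\lambda}\lesssim(\lambda R_\lambda)^{1/2-3/p}\gamma_\lambda\|f\|_Y\qquad(2\le p\le\infty),\tag{3.6}$$

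$$\sum_{\mu\ge\lambda/8}\kappa_\mu\|P_\mu f\|_{2,R_\lambda}\lesssim\kappa_\lambda y_\lambda\|f\|_Y.\tag{3.7}$$

Also $\|f_\flat\|_{C^\alpha}\lesssim\|f\|_Y\lesssim\|f\|_{H^{3/2+\alpha}}$. The last inequality uses $\kappa_\lambda\le\lambda R_\lambda$.

The space $Y$ does not embed uniformly in $L^\infty$. To estimate products we introduce

$$[f]=\|f\|_2+\sqrt\varepsilon\|f\|_\infty+\sup_\lambda\|P_{\le\lambda}f\|_{6,R_\lambda},\qquad\|g\|_Z=\sup_\lambda y_\lambda^{-1}\|P_\lambda g\|_{Z_\lambda},$$

$$\|h\|_{Z_\lambda}=\inf_{h=h_1+h_2+h_3}\big(\|h_1\|_\infty+\|h_2\|_{3,R_\lambda}+\varepsilon^{-1/2}\|h_3\|_{2,R_\lambda}\big).$$

**Lemma 1.** *Uniformly in $\varepsilon$,*

$$\|gf\|_Y\lesssim\|g\|_\infty\|f\|_Y+\|g\|_Z[f],\tag{3.8}$$

$$y_\lambda^{-1}\|[U\cdot\nabla,P_\lambda]f\|_{2,R_\lambda}\lesssim\|\nabla U\|_\infty\|f\|_Y+\|\nabla U\|_Z[f],\tag{3.9}$$

$$[f]\lesssim\|f\|_2+\|f_\flat\|_\infty+\sum_{\lambda>\Lambda}\kappa_\lambda^{1/2}\|P_\lambda f\|_{6,R_\lambda}\lesssim\|f\|_Y,\tag{3.10}$$

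$$\|g\|_Z\lesssim\|g\|_{C^\alpha}+\varepsilon\|g\|_{C^{2+\alpha}}.\tag{3.11}$$

*Proof.* Use (3.1). The terms with $P_{>\lambda/8}f$ are bounded by (3.2) and (3.7). For the other terms, Hölder's inequality gives $\|hF\|_{2,R_\lambda}\lesssim\|h\|_{Z_\lambda}[f]$ when $F=P_{\le\lambda/8}f$ or $F=\lambda^{-1}\nabla P_{\le\lambda/8}f$. This proves (3.8) and (3.9).

For (3.10), note that $R_\lambda$ is nondecreasing for $\lambda\ge\Lambda$, and that $\sqrt\varepsilon\|P_\lambda f\|_\infty\lesssim\kappa_\lambda^{1/2}\|P_\lambda f\|_{6,R_\lambda}$ by (3.5). Then apply (3.6). Finally, (3.11) follows from $\lambda^{-\alpha}(1+\varepsilon\lambda^2)^{-1}\lesssim y_\lambda$. ∎

### 3.3 Standing assumptions for Sections 4 and 5

Let $(a_j,S_j)$ solve (2.2)-(2.4) on a subinterval $[0,t_1]$ of $[0,T]$, with data as in Theorem 2. Assume $a_j\in C_tH^{s-1}$ and $u_j\in C_tH^m$ for all $m$. The norms $\|a_j\|_2$ are conserved. Put $b_j=(a_j)_\flat$ and $r_j=(a_j)_\sharp$, and write $a,b,r$ for the collections over $j$. Define

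$$M(t)=\sum_j\big(\|b_j\|_\infty+\|u_j\|_{W^{1,\infty}}\big),$$

$$E(t)=1+\sup_{[0,t]}\sum_j\Big(\|a_j\|_Y+\|u_j\|_{C^{1+\alpha}}+\varepsilon\|u_j\|_{C^{3+\alpha}}+\sum_{k\ne j}\Big\|\frac{\langle b_j,b_k\rangle}{(|u_j-u_k|+\sqrt\varepsilon)^\alpha}\Big\|_\infty\Big).$$

We assume

$$M(t)\le M_*,\qquad E(t)\le E_*\qquad\text{on }[0,t_1].\tag{H}$$

Constants $C$ depend on $s,\alpha,N,Q,T,M_*$, **but not on $E_*$**. Constants $C_*$ may also depend on $E_*$. We take $\varepsilon$ small in terms of all these quantities, so that any term $C_*\varepsilon^c$ with $c>0$ is at most $1$. Finally, set

$$\Theta(t)=\sum_{\lambda>\Lambda}\kappa_\lambda^{1/2}\|P_\lambda a\|_{6,R_\lambda},\qquad\eta(t)=\varepsilon^{\alpha/4}+\Theta(t)^\alpha,\qquad\tilde r=|r|+\varepsilon|\nabla r|.$$

By (3.6), $\Theta\lesssim E$. So $\eta\le C_*$ and $\Theta+\Theta^{1/2}\le C_*\eta$. Lemma 6 will show that $\eta$ is small in time average. We record

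$$\|r\|_6+\sqrt\varepsilon\|r\|_\infty+\sqrt\varepsilon\|\nabla r\|_3\le C_*\eta,\qquad[a]\le C+C_*\eta,\tag{3.12}$$

$$\|\tilde r\|_{2,R_\Lambda}\le C\varepsilon^{\alpha/2}E,\qquad\|\tilde r\|_3+\|r\|_4\le C_*\varepsilon^{\alpha/2}.\tag{3.13}$$

The bound on $\nabla r$ in (3.12) follows by summing

$$\sqrt\varepsilon\lambda\|P_\lambda a\|_3\le\big(\varepsilon\lambda^2\|P_\lambda a\|_2\|P_\lambda a\|_6\big)^{1/2}\lesssim\big(\kappa_\lambda^{1/2}\gamma_\lambda E\,\Theta\big)^{1/2}.$$

The other bounds follow from (3.5)-(3.7) and (3.10).

## 4. Elliptic estimates

**Lemma 2.** *Let $0\le\rho\in L^1\cap L^\infty$ and $\mathcal J\in L^{6/5}\cap L^2$. The equation $-\Delta A=\mathbb P(\mathcal J-\rho A)$ has a unique solution in $\dot H^1$, and*

$$\|\nabla A\|_{H^1}+\|A\|_{C^{1/2}}\le C(\|\rho\|_2)\,\|\mathcal J\|_{L^{6/5}\cap L^2}.\tag{4.1}$$

*For $m>0$, with $C$ depending on $\|\rho\|_{L^1\cap L^\infty}$ and $\|\mathcal J\|_{L^{6/5}\cap L^2}$,*

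$$\|\nabla A\|_{H^{m+1}_w}\le C\big(1+\|\rho\|_{H^m_w}+\|\mathcal J\|_{H^m_w}\big).\tag{4.2}$$

*Proof.* The Lax-Milgram theorem on $\mathbb P\dot H^1$ gives $A$, with $\|\nabla A\|_2\lesssim\|\mathcal J\|_{6/5}$. Then $\Delta A\in L^2$, and

$$\|A\|_\infty^2\lesssim\|\nabla A\|_2\|\Delta A\|_2\le\|\nabla A\|_2\big(\|\mathcal J\|_2+\|\rho\|_2\|A\|_\infty\big).$$

This proves (4.1). By (3.3), $\|\rho A\|_{H^m_w}\le C(\|\rho\|_{H^m_w}+\|\nabla A\|_{H^{m-1}_w})$. The last term is finite by iteration. It is absorbed by interpolation between $L^2$ and $H^{m+1}_w$, which gives (4.2). ∎

The case $\rho=0$, $\mathbb P=\mathrm{Id}$ covers $V$. For $-\Delta A=\mathbb PJ$ we also use the classical bounds

$$\|\nabla A\|_\infty\lesssim\|J\|_{L^1\cap L^q}\ (q>3),\quad\|\nabla A\|_{C^{1/2}}\lesssim\|J\|_{L^1\cap L^\infty},\quad\|\nabla A\|_{C^{1+\alpha}}\lesssim\|J\|_{L^1\cap C^\alpha}.\tag{4.3}$$

**Lemma 3.** *Suppose $\|\nabla^2\phi\|_\infty\le C$, $\|c\|_{C^\alpha}\le L$ and $|c|\le L(|\nabla\phi|+\sqrt\varepsilon)^\alpha$. Let $\mu\ge\Lambda$ and $P=P_\mu$ or $P_{\le\mu}$. Then $\|P(ce^{i\phi/\varepsilon})\|_\infty\le CL(\varepsilon\mu)^\alpha$.*

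*Proof.* Let $k$ be the kernel of $P$, and let $I=\int k(x-y)e^{i\phi(y)/\varepsilon}dy$. Then

$$P(ce^{i\phi/\varepsilon})(x)=c(x)I+O(L\mu^{-\alpha}),\qquad\mu^{-1}\le\varepsilon\mu.$$

Write $\nabla\phi(x)=\nabla\phi(y)+O(|x-y|)$ and integrate by parts. This gives $|\nabla\phi(x)||I|\le C(\varepsilon\mu+\mu^{-1})$. Hence $|I|\le C\min(1,\varepsilon\mu/|\nabla\phi(x)|)$, and the claim follows. ∎

Put $G=(\rho^\varepsilon,J^\varepsilon)$ and $\mathcal W=(\varepsilon^{-1}V_\sharp,\varepsilon^{-1}A_\sharp,\nabla A_\sharp)$.

**Lemma 4.** *Under (H),*

$$\|G\|_{L^1\cap L^2}+\|A\|_{C^{1/2}}+\|\nabla A_\flat\|_{C^{1/2}}\le C,\tag{4.4}$$

$$\|\nabla(V_\flat,A_\flat)\|_{C^{1+\alpha}}+\varepsilon\|\nabla(V_\flat,A_\flat)\|_{C^{3+\alpha}}\le CE,\tag{4.5}$$

$$\|\mathcal W\|_\infty\le C+C_*\eta,\qquad\|\mathcal W\|_Z\le CE+C_*\eta.\tag{4.6}$$

*Moreover, $g:=G_\flat-\sum_j|b_j|^2(1,v_j)$ satisfies*

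$$\|g\|_{L^{6/5}\cap L^2}\le C_*\varepsilon^{\alpha/12}.\tag{4.7}$$

*Proof.* *Step 1: first bounds.* Let $\mathcal J=J^\varepsilon+\rho^\varepsilon A$, so that $|\mathcal J|\le C|a|(|a|+\varepsilon|\nabla a|)$. By (3.12)-(3.13),

$$\|a\|_{L^2\cap L^4}+\varepsilon\|\nabla a\|_2\le C,\qquad\|a\|_6\,\|\varepsilon\nabla a\|_3\le C_*\sqrt\varepsilon.$$

So $\rho^\varepsilon$ and $\mathcal J$ are bounded by $C$ in $L^1\cap L^2$. Lemma 2 gives the first two bounds in (4.4).

Choose $q\in(3,4]$ with $1-3/q<\alpha$. Then (3.6) gives $\|\varepsilon\nabla a\|_q\le C_*$. Since $\|a\|_\infty\le C_*\varepsilon^{-1/2}$, (4.3) yields $\|\nabla A\|_\infty\le C_*\varepsilon^{-1/2}$. In particular $\varepsilon\|\nabla A\|_\infty\le1$.

*Step 2: the main part of the source.* Let $G_b$ be the density and current of $\sum_jb_je^{iS_j/\varepsilon}$, computed with the true potential $A$. Then

$$G_b=\sum_j|b_j|^2(1,U_j)+\sum_{j\ne k}c_{jk}e^{i(S_k-S_j)/\varepsilon}+O(\varepsilon|b||\nabla b|),$$

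$$c_{jk}=\Big(\langle b_j,b_k\rangle,\ \tfrac12\langle b_j,b_k\rangle(U_j+U_k)+\tfrac i2(u_k-u_j)\times\langle b_j,\sigma b_k\rangle\Big).$$

The diagonal sum is bounded by $CE$ in $C^\alpha$, and the last term is $O(C\sqrt\varepsilon)$. The spin current in $c_{jk}$ carries the factor $u_k-u_j$. Thus Lemma 3 applies to each cross term with $L=CE$.

By Step 1 we also have $\|G_b\|_\infty+\varepsilon\|\nabla G_b\|_\infty\le C$. We use this for $\mu>1/\varepsilon$, and the previous bounds for $\mu\le1/\varepsilon$, to get

$$\|P_\mu G_b\|_\infty\le C\min(1,E\gamma_\mu)\qquad(\mu\ge\Lambda).\tag{4.8}$$

Call $m$ a *coefficient* if $\|m\|_\infty+\varepsilon\|\nabla m\|_\infty\le C$. The remainder $G_r=G-G_b$ is a finite sum of terms

$$m\,r,\qquad m\,r\,r,\qquad m\,a\,\varepsilon\nabla r,\tag{4.9}$$

where $a$ and $r$ stand for components or their conjugates. In particular, $|G_r|\le C(\tilde r+|r|\tilde r)$.

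*Step 3: low frequencies.* By (3.5) and (3.13), $\|(G_r)_\flat\|_\infty\le C\varepsilon^{\alpha/2}E$. By Step 2, the cross terms and the last term of $G_b$ contribute the same amount to $G_\flat$. Also $\|A_\sharp\|_\infty\le C\varepsilon^{1/4}$. Therefore

$$\|g\|_\infty\le C\varepsilon^{\alpha/2}E,\qquad\|G_\flat\|_\infty\le C,\qquad\|G_\flat\|_{C^\alpha}\le CE.$$

Now (4.3) and Bernstein's inequality give (4.5) and the rest of (4.4). Interpolation with $\|g\|_1\le C$ gives (4.7).

*Step 4: frequencies $\Lambda\le\mu\le1/\varepsilon$.* We have $\tilde r\le f'+f''$, where $f'$ and $f''$ are the sums of $|P_\lambda a|+\varepsilon|\nabla P_\lambda a|$ over $\Lambda<\lambda\le\mu$ and over $\lambda>\mu$. In this step all norms are taken with radius $R_\mu$. By (3.6)-(3.7),

$$\|f'\|_{3}\lesssim\varepsilon^{\alpha/2}E,\qquad\|f'\|_{6}\lesssim\gamma_\mu E,\qquad\|f''\|_{2}\lesssim(\mu R_\mu)^{-1}\gamma_\mu E.$$

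Since $(\mu R_\mu)^{-1/2}\gamma_\mu\lesssim\varepsilon^{\alpha/2}$, (3.5) gives $\|K_\mu*\tilde r\|_3\lesssim\varepsilon^{\alpha/2}E$. For the quadratic term, (3.5) gives two bounds:

$$\|K_\mu*(|r|\tilde r)\|_3\lesssim\|f'\|_6^2+(\mu R_\mu)^2\|f''\|_2^2\le C_*\gamma_\mu R_\mu^\alpha,$$

$$\|K_\mu*(|r|\tilde r)\|_3\lesssim\|r\|_6\big(\|f'\|_6+\mu R_\mu\|f''\|_2\big)\le C_*\gamma_\mu R_\mu^{-1/2}\Theta.$$

Now $\min(R^\alpha,R^{-1/2}\Theta)\le\Theta^{2\alpha/(1+2\alpha)}\le C_*\eta$. Hence

$$\|P_\mu G_r\|_{3,R_\mu}\le C\varepsilon^{\alpha/2}E+C_*\eta\gamma_\mu,\qquad\text{where }\varepsilon^{\alpha/2}\le\gamma_\mu.\tag{4.10}$$

*Step 5: frequencies $\mu>1/\varepsilon$.* Let $\delta_zf=f(\cdot-z)-f$ and $\omega(z)=(|z|/\varepsilon)^{1/2+\alpha}+|z|/\varepsilon$. Then

$$\|P_\mu f\|_p\lesssim\int K_\mu(z)\|\delta_zf\|_p\,dz,\qquad\int K_\mu\omega\lesssim\gamma_\mu.$$

Summing (3.6) with the factor $\min(1,\lambda|z|)$ gives

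$$\|\delta_za\|_6+\|\delta_zr\|_6+\|\delta_z\nabla r\|_2\le C_*\omega(z).$$

Coefficients satisfy $\|\delta_zm\|_\infty\le C\omega$. By (3.12)-(3.13), the terms in (4.9) obey

$$\|\delta_z(mr)\|_3\le C\omega\|\tilde r\|_3\le C_*\eta\,\omega,\qquad\|\delta_z(mrr)\|_3\le C_*\omega\|r\|_6\le C_*\eta\,\omega,$$

$$\|\delta_z(ma\,\varepsilon\nabla r)\|_2\le C_*\omega\big(\varepsilon\|\nabla r\|_3+\varepsilon\|a\|_\infty\big)\le C_*\sqrt\varepsilon\,\eta\,\omega.$$

Thus

$$P_\mu G_r=h_2+h_3,\qquad\|h_2\|_3+\varepsilon^{-1/2}\|h_3\|_2\le C_*\eta\gamma_\mu.\tag{4.11}$$

*Step 6: conclusion.* We have $P_\mu\mathcal W=0$ for $\mu<\Lambda$. For $\mu\ge\Lambda$, $P_\mu\mathcal W$ is the convolution of $P_\mu G$ with a kernel of $L^1$ norm $O((\mu R_\mu)^{-1})$. So (4.8), (4.10) and (4.11) give the bound on $\|\mathcal W\|_Z$.

For the $L^\infty$ bound, $G_b$ contributes $C\sum_{\mu\ge\Lambda}(\mu R_\mu)^{-1}\le C$. By (3.5), the terms (4.10) contribute $C_*\varepsilon^{\alpha/2}|\log\varepsilon|+C_*\eta$. The terms (4.11) contribute $C_*\eta\sum\kappa_\mu^{1/2}\gamma_\mu$. This proves (4.6). ∎

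## 5. Energy estimate

**Proposition 1.** *There is a constant $C_0$, independent of $E_*$, such that (H) implies $E(t)\le C_0$ on $[0,t_1]$ for small $\varepsilon$.*

### 5.1 Preliminary estimates

The function $\vartheta_j$ has spectrum in $|\xi|\ge\Lambda$, and $\nabla\vartheta_j=\varepsilon^{-1}(u_j^{\varepsilon,0})_\sharp$. Hence

$$\|\vartheta_j\|_{H^{s-1}}\lesssim\|(u_j^{\varepsilon,0})_\sharp\|_{H^s},\qquad\|\vartheta_j\|_{L^2\cap L^\infty}\le C\varepsilon^{\alpha/2}.\tag{5.1}$$

It follows that $a_j(0)$ is bounded in $H^{s-1}$, and that

$$\|b_j(0)-a_j^{\varepsilon,0}\|_{L^2\cap L^\infty}\le C\varepsilon^{\alpha/2},\qquad\|u_j(0)-u_j^{\varepsilon,0}\|_{H^1\cap L^\infty}\le C\sqrt\varepsilon.\tag{5.2}$$

With (O) and Bernstein's inequality, this gives $E(0)\le C$.

**Lemma 5.** $\|a_j(t)\|_Y\le C+\int_0^t(CE+C_*\eta)$.

*Proof.* The function $f=P_\lambda a_j$ solves

$$\partial_tf+U_j\cdot\nabla f=\tfrac{i\varepsilon}2\Delta f+F_\lambda,$$

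$$F_\lambda=[U_j\cdot\nabla,P_\lambda]a_j+P_\lambda\big((-\tfrac12\operatorname{div}U_j+\tfrac i2\sigma\cdot B-iW_j)a_j\big).$$

By Lemma 4 and (3.11), the functions $\nabla U_j$, $B$ and $\mathcal W$ are bounded by $C+C_*\eta$ in $L^\infty$ and by $CE+C_*\eta$ in $Z$. Interpolation gives $\varepsilon\|v_j\|_{C^{2+\alpha}}\le C\sqrt\varepsilon E$, so $\|v_j\|_\infty+\|v_j\|_Z\le C$.

Apply Lemma 1 and (3.12). For the terms $v_j(\mathcal Wa_j)$ and $\varepsilon\mathcal W(\mathcal Wa_j)$ in $W_ja_j$, apply (3.8) twice and use (3.10). We obtain

$$\|F_\lambda\|_{2,R_\lambda}\le y_\lambda(CE+C_*\eta).\tag{5.3}$$

The $L^2$ energy identity now bounds $\|f\|_2$. This suffices for $\lambda>1/\varepsilon$, where $R_\lambda=1$.

For $\lambda\le1/\varepsilon$, let $X(t)$ be a trajectory of $U_j$, and put $\chi=(1+|x-X(t)|^2/R_\lambda^2)^{-2}$. Then

$$\frac d{dt}\int\chi|f|^2=\int(\partial_t\chi+\operatorname{div}(U_j\chi))|f|^2+\varepsilon\int\nabla\chi\cdot\operatorname{Im}\langle f,\nabla f\rangle+2\operatorname{Re}\int\chi\langle f,F_\lambda\rangle.$$

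Here $|\partial_t\chi+\operatorname{div}(U_j\chi)|\lesssim\|\nabla U_j\|_\infty\chi$ and $|\nabla\chi|\lesssim\chi/R_\lambda$. Since $\varepsilon\lambda\le R_\lambda$, we get

$$\frac d{dt}\Big(R_\lambda^{-3}\int\chi|f|^2\Big)^{1/2}\lesssim(1+\|\nabla U_j\|_\infty)\|f\|_{2,R_\lambda}+\|F_\lambda\|_{2,R_\lambda}.$$

Integrate in time and take the supremum over all trajectories. ∎

**Lemma 6.** $\int_0^{t_1}\eta\,dt\le C_*\varepsilon^{\alpha^2/8}$.

*Proof.* We use the endpoint Strichartz estimate [KT]. After rescaling time it reads

$$\|h\|_{L^2(I,L^6)}\lesssim\varepsilon^{-1/2}\Big(\|h(\inf I)\|_2+\|(\partial_t-\tfrac{i\varepsilon}2\Delta)h\|_{L^1(I,L^2)}\Big).$$

Let $\lambda>\Lambda$ and $f=P_\lambda a_j$. The flow of $U_j$ is bi-Lipschitz, with a constant $L\le C_*$. Let $X_n(t)$ be the trajectory starting at $\sqrt\varepsilon n$, $n\in\mathbb Z^3$. The balls $B(X_n(t),L\sqrt\varepsilon)$ cover $\mathbb R^3$, and their doubles have overlap at most $C_*$.

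Take $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and set

$$f_n(t,z)=\chi\big(z/(L\sqrt\varepsilon)\big)\,f(t,X_n(t)+z).$$

On the support of the cutoff, $|U_j(X_n+z)-U_j(X_n)|\le C_*\sqrt\varepsilon$. Therefore, by (5.3),

$$\Big(\sum_n\|(\partial_t-\tfrac{i\varepsilon}2\Delta)f_n\|_2^2\Big)^{1/2}\le C_*\big(\|F_\lambda\|_2+\|f\|_2+\sqrt\varepsilon\|\nabla f\|_2\big)\le C_*\sqrt\varepsilon\lambda\,y_\lambda.$$

Also $\|f\|_6^2\le\sum_n\|f_n\|_6^2$. On an interval $I$ of length at most $(\sqrt\varepsilon\lambda)^{-1}$, the Strichartz estimate and Minkowski's inequality thus give $\|f\|_{L^2(I,L^6)}\le C_*\varepsilon^{-1/2}y_\lambda$.

Sum the squares over $O(\sqrt\varepsilon\lambda)$ such intervals, and use $\|f\|_{6,R}\lesssim R^{-1/2}\|f\|_6$. This yields

$$\big\|\kappa_\lambda^{1/2}\|f\|_{6,R_\lambda}\big\|_{L^2_t}\le C_*\varepsilon^{1/4}R_\lambda^{-2}\gamma_\lambda.$$

We use this bound when $R_\lambda\ge\varepsilon^{1/8}$, and (3.6) otherwise. Summing over $\lambda$ gives $\|\Theta\|_{L^2_t}\le C_*\varepsilon^{\alpha/8}$, and the lemma follows. ∎

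**Lemma 7.** *Let $\mathcal L_j=\partial_t+v_j\cdot\nabla+\frac12\operatorname{div}v_j-\frac i2\sigma\cdot B_\flat$ and $e_j=\mathcal L_jb_j$. Then*

$$\|e_j\|_{L^2\cap L^\infty}\le\varepsilon^{\alpha/2}(CE+C_*\eta).$$

*Proof.* By (2.3),

$$\mathcal L_ja_j=\tfrac{i\varepsilon}2\Delta a_j+\sum_l\partial_l(A_{\sharp,l}\,a_j)+O(C|\mathcal W||a_j|).$$

Also $e_j=P_{\le\Lambda}\mathcal L_ja_j+[\mathcal L_j,P_{\le\Lambda}]a_j$. Using $|A_\sharp|\le\varepsilon|\mathcal W|$ and (3.2), we find

$$|e_j|\le C\Big(\varepsilon|\Delta b_j|+K_\Lambda*\big(|\mathcal W||a_j|+\Lambda^{-1}|\nabla b_j|+|r_j|+\Lambda^{-\alpha}E|a_j|\big)\Big).$$

By (3.5), (3.6) and (3.13), all terms except the one with $\mathcal W$ are bounded by $C\varepsilon^{\alpha/2}E$ in $L^2\cap L^\infty$.

For that term, use the Cauchy-Schwarz inequality and $\|(K_\Lambda*|a_j|^2)^{1/2}\|_{L^2\cap L^\infty}\le C$. The quadratic mean of a function over a ball of radius $R_\mu$ is bounded by a constant times its $Z_\mu$ norm. Hence

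$$\|K_\Lambda*|\mathcal W|^2\|_\infty^{1/2}\lesssim\sum_{\mu\ge\Lambda}(R_\mu/R_\Lambda)^{3/2}y_\mu\|\mathcal W\|_Z\lesssim\varepsilon^{\alpha/2}\|\mathcal W\|_Z.$$

Now apply (4.6). ∎

The next lemma contains the cancellation described in the introduction.

**Lemma 8.** *For $j\ne k$,*

$$|\langle b_j,b_k\rangle|(t,x)\le\big(|u_j-u_k|(t,x)+\sqrt\varepsilon\big)^\alpha\Big(C+\int_0^t(CE+C_*\eta)\Big).$$

*Proof.* The difference $\zeta=u_k-u_j=v_k-v_j$ solves

$$\partial_t\zeta+v_j\cdot\nabla\zeta=-\zeta\cdot\nabla u_k+(\nabla A_\flat)\zeta.$$

Let $X_j(\tau)$ and $X_k(\tau)$ be the trajectories of $v_j$ and $v_k$ that pass through $x$ at time $t$. Put $d=|\zeta(t,x)|$. Gronwall's inequality gives $|\zeta(\tau,X_j(\tau))|\le Cd$. Since

$$|\dot X_k-\dot X_j|\le C|X_k-X_j|+|\zeta(\tau,X_j)|,$$

it also gives $|X_k-X_j|\le Cd$ on $[0,t]$.

Let $h(\tau)=\langle b_j(\tau,X_j(\tau)),b_k(\tau,X_k(\tau))\rangle$. The matrix $\sigma\cdot B_\flat$ is Hermitian, so the two precession terms in $h'$ combine to

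$$\tfrac i2\big\langle b_j,\ \sigma\cdot\big(B_\flat(X_k)-B_\flat(X_j)\big)b_k\big\rangle.$$

By (4.4), we obtain $|h'|\le C\big(|h|+d^\alpha+\|e_j\|_\infty+\|e_k\|_\infty\big)$. The bound $E(0)\le C$ gives $|h(0)|\le C(d+\sqrt\varepsilon)^\alpha$. Lemma 7 and Gronwall's inequality finish the proof. ∎

### 5.2 Proof of Proposition 1

Apply the Hölder version of (3.4) to the equation for $u_j$, with $m=1+\alpha$ and $m=3+\alpha$. By (4.4)-(4.5),

$$\|u_j(t)\|_{C^{1+\alpha}}+\varepsilon\|u_j(t)\|_{C^{3+\alpha}}\le C+C\int_0^tE.$$

Adding Lemmas 5 and 8 gives

$$E(t)\le C+C\int_0^tE+C_*\int_0^t\eta.$$

By Lemma 6, the last term is at most $1$ for small $\varepsilon$. Hence $E(t)\le(C+1)e^{CT}=:C_0$. ∎

## 6. Existence and uniqueness of solutions

**Lemma 9.** *Let $(a,u)\in C([0,T],X^s)$ solve (2.5)-(2.7). Let $(\tilde a,\tilde u)\in C([0,T],X^s)$, with potentials $(\tilde V,\tilde A)$, solve the same system with $e_j$ added to the right side of (2.5) and $g$ added to $(\rho,J)$. Put*

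$$D=\|(\tilde a-a,\tilde u-u)\|_{X^1},\qquad\beta=\sup_t\big(\|e\|_2+\|g\|_{L^{6/5}\cap L^2}\big).$$

*Then*

$$D(t)+\|\nabla(\tilde V-V,\tilde A-A)(t)\|_{H^1}\le C(D(0)+\beta).$$

*The constant depends only on $T$ and on bounds for $\|(a,u)\|_{X^s}$, $\|\tilde a\|_{L^2\cap L^\infty}$ and $\|\tilde v_j\|_{W^{1,\infty}}$.*

*Proof.* Denote differences by $\delta$. Lemma 2, with density $\sum|\tilde a_j|^2$, applies to $\delta A$. The source is

$$\sum_j\big((|\tilde a_j|^2-|a_j|^2)v_j+|\tilde a_j|^2\delta u_j\big)$$

plus the current part of $g$. Together with the equation for $\delta V$, this gives $\|\nabla(\delta V,\delta A)\|_{H^1}\le C(D+\beta)$. Next,

$$\big(\partial_t+\tilde v_j\cdot\nabla+\tfrac12\operatorname{div}\tilde v_j-\tfrac i2\sigma\cdot\tilde B\big)\delta a_j=e_j-\delta v_j\cdot\nabla a_j-\tfrac12a_j\operatorname{div}\delta v_j+\tfrac i2(\sigma\cdot\delta B)a_j,$$

$$(\partial_t+\tilde v_j\cdot\nabla)\delta u_j=-\delta v_j\cdot\nabla u_j+(\nabla\delta A)\tilde v_j+(\nabla A)\delta v_j-\nabla\delta V.$$

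We have $\|\delta v_j\|_6+\|\nabla\delta v_j\|_2\le C(D+\beta)$. The functions $a_j$, $\nabla u_j$ and $\nabla A$ are bounded in $H^{s-1}\subset L^\infty\cap W^{1,3}$. So the right sides are bounded by $C(D+\beta)$ in $L^2$ and in $H^1$, respectively. The energy estimates and Gronwall's inequality give the claim. ∎

*Proof of Theorem 1(i).* Given $(a^n,u^n)$, compute the potentials by Lemma 2. Then solve

$$(\partial_t+v_j^n\cdot\nabla)a_j^{n+1}=\big(-\tfrac12\operatorname{div}v_j^n+\tfrac i2\sigma\cdot B^n\big)a_j^n,\qquad(\partial_t+v_j^n\cdot\nabla)u_j^{n+1}=(\nabla A^n)v_j^n-\nabla V^n.$$

By (4.2) with $m=s-1$, and by (3.3)-(3.4), the iterates stay in a ball of $X^s$ for a time that depends only on the norm of the data. The estimates in the proof of Lemma 9 show that the iteration contracts in $X^1$ on a possibly shorter interval of the same kind. The limit is a solution in $L^\infty_tX^s$, and it is continuous by (3.4). Uniqueness follows from Lemma 9. ∎

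Equation (2.6) can be written as

$$\partial_tu_j+\nabla\big(\tfrac12|v_j|^2+V\big)=v_j\times(\nabla\times u_j).$$

So $\nabla\times u_j$ solves a homogeneous linear equation, and $u_j$ remains a gradient.

The same iteration solves (2.6) alone for given potentials with $A$ bounded and $\nabla A,\nabla V\in L^\infty_tH^m$, $m>5/2$. By (3.4), that solution persists as long as $\|u_j\|_{W^{1,\infty}}$ is bounded.

For fixed $\varepsilon$ we use [GMM, Theorem 1]: *for $m>3/2$ and a datum in $H^m$, the system (1.1)-(1.3) has a unique local solution in $C_tH^m$.* The result is stated there for $\varepsilon=1$. The general case follows because $\varepsilon\psi^\varepsilon(\varepsilon t,\varepsilon x)$ solves that problem.

**Proposition 2.** *The system (2.2)-(2.4) has a local solution with the regularity of Section 3.3, and $\psi^\varepsilon=\sum_ja_je^{iS_j/\varepsilon}$. If (H) holds on $[0,t_1)$, $t_1\le T$, and $\varepsilon$ is small, the solution extends beyond $t_1$.*

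*Proof.* Let $\psi^\varepsilon\in C_tH^{s-1}$ be the local solution. By (4.2), $\nabla V$ and $\nabla A$ are locally bounded in $H^{s-1}$. Solve (2.6) with the smooth potentials $(V_\flat,A_\flat)$, and obtain $S_j$ by integrating (2.2) in time. Then solve the linear equation (2.3) in $H^{s-1}$.

The sum $\sum_ja_je^{iS_j/\varepsilon}$ solves the linear equation (1.1) with the same potentials and datum as $\psi^\varepsilon$. The $L^2$ energy identity shows that the two coincide.

Under (H), the norms $\|\psi^\varepsilon\|_\infty$, $\|V\|_\infty$ and $\|A\|_{W^{1,\infty}}$ are bounded for fixed $\varepsilon$. Write (1.1) as

$$\partial_t\psi^\varepsilon-A\cdot\nabla\psi^\varepsilon=\tfrac{i\varepsilon}2\Delta\psi^\varepsilon+\Big(\tfrac12\operatorname{div}A+\tfrac i2\sigma\cdot B-\tfrac i\varepsilon\big(V+\tfrac12|A|^2\big)\Big)\psi^\varepsilon.$$

By (3.3) and (4.2) with $m=s-2$, we have $\|\nabla(V,A)\|_{H^{s-1}}\le C_\varepsilon(1+\|\psi^\varepsilon\|_{H^{s-1}})$. So (3.4) is a linear Gronwall inequality, and $\psi^\varepsilon(t)$ has a limit in $H^{s-1}$ as $t\uparrow t_1$. Thus $\psi^\varepsilon$ extends. Then $u_j$ extends, since $M$ is bounded, and so does $a_j$. ∎

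## 7. Behavior at blowup time

*Proof of Theorem 1(ii).* Suppose that $T^0<\infty$ and that the integral is finite. By (2.5), $a$ is bounded in $L^2\cap L^\infty$. By (4.1) and (4.3),

$$\|\nabla V\|_\infty\le C,\qquad\|A\|_{W^{1,\infty}}\le C\|u\|_\infty.$$

Since $u_j$ is a gradient, $\partial_tu_j=-(\nabla v_j)v_j-\nabla V$. Gronwall's inequality bounds $\|u\|_\infty$, and hence $\|A\|_{W^{1,\infty}}$. In particular, $\int_0^{T^0}\|\nabla u\|_\infty\,dt<\infty$. Now (4.2), (3.3) and (3.4) give

$$\|(a,u)(t)\|_{X^s}\le C+C\int_0^t(1+\|\nabla u\|_\infty)(1+\|(a,u)\|_{X^s}).$$

The solution therefore stays bounded in $X^s$, which contradicts the maximality of $T^0$. ∎

*Proof of Theorem 1(iii).* Let $a^0$ vanish near a closed ball $\mathcal B$ centred at $0$. Since $\Delta\delta_0\notin H^{-7/2}$, there are $\varphi_n\in C_c^\infty(\mathcal B)$ with $\|\varphi_n\|_{H^{7/2}}\to0$ and $\Delta\varphi_n(0)\to-\infty$.

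Let $(a,u,V,A)$ be the unperturbed smooth solution on a short interval. Let $\tilde u$ solve (2.6) with these potentials and the datum $u^0+\nabla\varphi_n$. Both $u$ and $\tilde u$ are determined by the characteristic system

$$\dot X=\Xi-A,\qquad\dot\Xi=(\nabla A)(\Xi-A)-\nabla V.$$

Thus $\tilde u=u$ near $\operatorname{supp}a(t)$. It follows that $(a,\tilde u)$ solves (2.5)-(2.7) as long as $\tilde u$ exists. By uniqueness it is the perturbed solution.

Along the characteristic starting at $0$, $\tilde u$ is bounded uniformly in $n$. Since $\nabla\tilde u$ is symmetric, $d=\operatorname{div}\tilde u$ satisfies there

$$\dot d\le-|\nabla\tilde u|^2+C|\nabla\tilde u|+C\le-\tfrac16d^2+C.$$

As $d(0)\to-\infty$, the lifespans tend to $0$. ∎

## 8. Semiclassical limit

We now restore the superscript $\varepsilon$. The pair $(a,u)$ denotes the limit solution.

*Proof of Theorem 2(i) and (iii).* Set

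$$M_*=1+\sup_{[0,T]}\sum_j\big(\|a_j\|_\infty+\|u_j\|_{W^{1,\infty}}\big).$$

Take $C_0$ from Proposition 1, and let $E_*=2C_0$. By (5.2) and interpolation, (H) holds strictly at $t=0$ for small $\varepsilon$. The functions $M$ and $E$ are continuous in time.

Suppose that (H) holds on $[0,t_1]$. Proposition 1 improves the bound on $E$ to $C_0$. By Lemma 7 and (4.7), $(b^\varepsilon,u^\varepsilon,V^\varepsilon_\flat,A^\varepsilon_\flat)$ satisfies the hypotheses of Lemma 9 with $\beta\le C_*\varepsilon^{\alpha/12}$. Using (5.2), we get

$$\|(b^\varepsilon-a,u^\varepsilon-u)\|_{X^1}+\|\nabla(V^\varepsilon_\flat-V,A^\varepsilon_\flat-A)\|_{H^1}\le C_*(d_\varepsilon+\varepsilon^{\alpha/12}).\tag{8.1}$$

The pair $(b^\varepsilon,u^\varepsilon)$ is bounded in $C^\alpha\times C^{1+\alpha}$. Interpolation with (8.1) shows that $b^\varepsilon-a\to0$ in $L^\infty$ and $u^\varepsilon-u\to0$ in $W^{1,\infty}$. So $M\le M_*-1/2$ for small $\varepsilon$.

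Both bounds in (H) have been improved, with a threshold on $\varepsilon$ that does not depend on $t_1$. By Proposition 2 and continuity, the solution exists and satisfies (H) on $[0,T]$. Statement (i) follows from (8.1), because $\|r^\varepsilon\|_2\le C_*\varepsilon^{\alpha/2}$ and $\|r^\varepsilon\|_6\le C_*$.

For (iii), write

$$(\rho^\varepsilon-\rho,J^\varepsilon-J)=G_\sharp+g+\sum_j\big(|b_j^\varepsilon|^2(1,v_j^\varepsilon)-|a_j|^2(1,v_j)\big).$$

By (4.4), $\|G_\sharp\|_{\dot H^{-1}}\le C\sqrt\varepsilon$. By (4.7) and (8.1), the other terms are bounded by $C_*(d_\varepsilon+\varepsilon^{\alpha/12})$ in $L^{6/5}\subset\dot H^{-1}$. The Poisson equations then give the bound on the potentials. ∎

*Proof of Theorem 3.* It suffices to consider a sequence $\varepsilon\to0$. We use two elementary facts. A compact subset of $H^m$ is bounded in $H^m_w$ for some weight $w_\lambda\to\infty$. For such a weight, boundedness in $H^m_w$ and convergence in $L^2$ imply convergence in $H^m$.

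*Step 1: weighted bounds.* The proof of Theorem 2 gives uniform bounds for $\|b^\varepsilon\|_\infty$, $\|u^\varepsilon\|_{W^{1,\infty}}$, $\|A^\varepsilon\|_{W^{1,\infty}}$ and $\|\mathcal W\|_\infty$. As long as $\|a^\varepsilon\|_{H^{s-1}}\le\varepsilon^{-\alpha/2}$, we also have $\|r^\varepsilon\|_\infty\le C$.

Let $w$ be a bounded weight and $E_w=1+\|(a^\varepsilon,u^\varepsilon)\|_{X^s_w}$. For one phase there are no cross terms, and

$$J^\varepsilon=\rho^\varepsilon(u^\varepsilon-A^\varepsilon)+\varepsilon J_1,\qquad J_1=\operatorname{Im}\langle a^\varepsilon,\nabla a^\varepsilon\rangle+\tfrac12\nabla\times\langle a^\varepsilon,\sigma a^\varepsilon\rangle.$$

By (3.3) and (4.2) with $m=s-2$,

$$\|J_1\|_{H^{s-2}_w}+\big\|\big(\rho^\varepsilon,\ \nabla A^\varepsilon,\ \rho^\varepsilon(u^\varepsilon-A^\varepsilon)\big)\big\|_{H^{s-1}_w}\le CE_w.$$

Since $\varepsilon\Lambda\le1\le\varepsilon\Lambda^2$, the Poisson equations give

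$$\|\nabla(V^\varepsilon_\flat,A^\varepsilon_\flat)\|_{H^s_w}+\|\mathcal W\|_{H^{s-1}_w}\le CE_w.$$

Now (3.3), (3.4) and Gronwall's inequality yield

$$E_w(t)\le CE_w(0),\tag{8.2}$$

with $C$ independent of $w$. The choice $w=1$ shows that the condition on $\|a^\varepsilon\|_{H^{s-1}}$ holds on all of $[0,T]$. Applying (8.2) to $\min(w,n)$ extends it to every weight.

*Step 2: proof of (i).* By (5.1), the data (2.4) converge in $X^s$. So they are bounded in $X^s_w$ for some $w_\lambda\to\infty$. Then (8.2) and Theorem 2 give $(a^\varepsilon,u^\varepsilon)\to(a,u)$ in $X^s$ and $\nabla A^\varepsilon\to\nabla A$ in $H^{s-1}$. Hence $\rho^\varepsilon\to\rho$ and $\rho^\varepsilon(u^\varepsilon-A^\varepsilon)\to J$ in $H^{s-1}$. Also $\varepsilon J_1\to0$ in $H^{s-2}$.

*Step 3: proof of (ii).* Take $w_\lambda=\lambda$ in (8.2). Since $\|\vartheta\|_{H^s}+\|u^\varepsilon(0)\|_{H^{s+1}}\le C\varepsilon^{-1/2}$, we get

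$$\varepsilon\|a^\varepsilon(t)\|_{H^s}\le C\big(\varepsilon\|a^{\varepsilon,0}\|_{H^s}+\sqrt\varepsilon\big)\to0.$$

Thus $J^\varepsilon\to J$ in $H^{s-1}$, and $\nabla(V^\varepsilon,A^\varepsilon)\to\nabla(V,A)$ in $C([0,T],H^s)$. Choose $w_\lambda\to\infty$ such that these gradients are bounded in $H^s_w$ and the data are bounded in $X^s_w$.

Let $\hat u$ solve (2.6) with potentials $(V^\varepsilon,A^\varepsilon)$ and datum $u^{\varepsilon,0}$. Let $\hat a$ solve (2.3) with velocity $\hat u-A^\varepsilon$, with $W=0$, and with datum $a^{\varepsilon,0}$. As long as $\|\hat u\|_{W^{1,\infty}}\le M_*$, (3.4) bounds first $\hat u$ in $H^s_w$ and then $\hat a$ in $H^{s-1}_w$.

The $L^2$ estimates for the differences give first $\hat u\to u$ and then $\hat a\to a$. In the second estimate, the term $\varepsilon\Delta\hat a$ contributes $O(\varepsilon)$ after an integration by parts. So $(\hat a,\hat u)\to(a,u)$ in $X^s$. This improves the bound on $\hat u$, and the argument extends to $[0,T]$.

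Finally, let $\hat S$ be the corresponding phase. As in Proposition 2, $\hat ae^{i\hat S/\varepsilon}=\psi^\varepsilon$. Hence $(\hat a,\hat S)$ solves the self-consistent WKB system of [MMY]. ∎

## Appendix A. Wigner transform

The scalar Wigner transform of $\psi^\varepsilon$ is

$$f^\varepsilon(x,\xi)=(2\pi)^{-3}\int e^{-i\xi\cdot z}\big\langle\psi^\varepsilon(x-\tfrac{\varepsilon z}2),\psi^\varepsilon(x+\tfrac{\varepsilon z}2)\big\rangle\,dz.$$

The space $\mathcal A$ of [LP] consists of those $\Phi\in C_0(\mathbb R^6)$ whose Fourier transform $\hat\Phi(x,z)$ in $\xi$ belongs to $L^1_z(C_0(\mathbb R^3_x))$.

*Proof of Theorem 2(ii).* Fix $t$ and $z$. By Theorem 2(i), with an error that tends to $0$ in $L^1_x$,

$$\big\langle\psi^\varepsilon(x-\tfrac{\varepsilon z}2),\psi^\varepsilon(x+\tfrac{\varepsilon z}2)\big\rangle=\sum_{j,k}\langle b_j^\varepsilon,b_k^\varepsilon\rangle\,e^{i(S_k^\varepsilon-S_j^\varepsilon)/\varepsilon}\,e^{iz\cdot(u_j+u_k)/2}+o(1).$$

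For $j\ne k$, the function $\langle b_j^\varepsilon,b_k^\varepsilon\rangle e^{i(S_k^\varepsilon-S_j^\varepsilon)/\varepsilon}$ is bounded in $L^1$. By Lemma 3, its image under $P_{\le\Lambda}$ tends to $0$ uniformly. It therefore tends to $0$ against every function in $C_0$. Dominated convergence in $z$ gives

$$\int f^\varepsilon\Phi\,dx\,d\xi\longrightarrow\sum_j\int|a_j|^2\,\Phi(x,u_j)\,dx.$$

Next, differentiate (2.7) in time and apply (4.1). This shows that $\partial_tA$ is continuous and bounded. Equations (2.5)-(2.6) then give

$$\partial_t|a_j|^2+\operatorname{div}(|a_j|^2v_j)=0,\qquad\partial_tv_j+v_j\cdot\nabla v_j=-\nabla V-\partial_tA+v_j\times B.$$

Consequently $f=\sum_j|a_j|^2\delta(p-v_j)$ solves

$$\partial_tf+p\cdot\nabla_xf+(-\nabla V-\partial_tA+p\times B)\cdot\nabla_pf=0$$

in the sense of distributions, with $-\Delta V=\int f\,dp$ and $-\Delta A=\mathbb P\int pf\,dp$. This is the Vlasov-Poisswell/Darwin equation. ∎
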